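# A short proof of Sartori's theorem on the mass distribution of toral eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sartori proved that the $L^2$-mass of a flat toral eigenfunction in a random ball of Planck-scale radius has asymptotically the same law as the mass of a Gaussian random wave. We give a short proof in finite dimensions. The two masses are one quadratic form evaluated at two random vectors. The mixed moments of these vectors are integers, and the sum of the squares of their differences has a closed form. The same argument gives Sartori's classification of the limit laws without ergodic theory, and it allows the radius to grow.

## 1. Introduction

### Statements

Let $e(s)=e^{2\pi i s}$ and $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. For a sum of two squares $E\ge1$, put $\mathcal E=\{\xi\in\mathbb Z^2:|\xi|^2=E\}$ and $N=|\mathcal E|$. We consider real, normalised eigenfunctions
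$$f(x)=\sum_{\xi\in\mathcal E}a_\xi\, e(\xi\cdot x),\qquad a_{-\xi}=\overline{a_\xi},\qquad \sum_\xi|a_\xi|^2=1 .$$
Let $\mu_f=\sum_\xi|a_\xi|^2\delta_{\xi/\sqrt E}$, a probability measure on the unit circle. Let $F_{\mu_f}$ be the centred Gaussian field on $\mathbb R^2$ with covariance $\int e(\theta\cdot(y-y'))\,d\mu_f(\theta)$. For $R>0$ and $x$ uniform in $\mathbb T^2$, define the random variables
$$M=\frac1{\pi R^2}\int_{|y|\le R}f\Big(x+\frac y{\sqrt E}\Big)^2dy,\qquad X=\frac1{\pi R^2}\int_{|y|\le R}F_{\mu_f}(y)^2\,dy .$$
Thus $M$ is the average of $f^2$ over the ball $B(x,R/\sqrt E)$, and $\mathbb P(M\le t)$ is the volume of a subset of $\mathbb T^2$.

Let $S_{2k}$ be the number of $(\xi_1,\dots,\xi_{2k})\in\mathcal E^{2k}$ with sum zero, and let $c_k=(2k)!/(2^kk!)$. Call a sequence of eigenfunctions $f=f_n$ **admissible** if $N\to\infty$ and:

* **(A1)** for each $k\ge1$ there is $\delta_k>0$ such that $S_{2k}\le c_kN^k+O_k(N^{k-\delta_k})$;
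* **(A2)** $\max_\xi|a_\xi|^2\le N^{-1+o(1)}$.

These conditions follow from the assumptions A1 and A2 of [S]; see §4.2. Condition (A1) holds along a density-one sequence of energies, by Bombieri and Bourgain ([BB], [B, Lemma 4]; see [WY, §2.2]). We do not use that fact.

Below, $g$, $g_j$ and $g_\theta$ denote independent standard real Gaussians, so $\mathbb Eg^{2k}=c_k$.

**Theorem 1.** *For every admissible sequence and every fixed $R>0$,*
$$\sup_{t\in\mathbb R}\big|\mathbb P(M\le t)-\mathbb P(X\le t)\big|\longrightarrow0 .$$

This gives the main theorem of [S] (Theorem 1.3 there), including its uniformity in $f$. Indeed, if uniformity failed, choosing an offending eigenfunction at each of a sequence of energies would give an admissible sequence contradicting Theorem 1.

**Theorem 2.** *Suppose in addition that $\mu_f\to\mu$ weakly. Let $p_\theta=\mu(\{\theta\})$ be the masses of the atoms of $\mu$, and put*
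$$Y=\beta+\sum_\theta p_\theta\, g_\theta^2,\qquad \beta=1-\sum_\theta p_\theta .$$
*Then*
$$\lim_{R\to\infty}\lim_{n\to\infty}\mathbb P(M\le t)=\mathbb P(Y\le t)$$
*for every $t$, except for $t=1$ when $\mu$ has no atoms. Moreover,*
$$\lim_{R\to\infty}\lim_{n\to\infty}\mathbb E(M-1)^2=\operatorname{Var}Y=2\sum_\theta p_\theta^2 .$$
*In particular, the last limit vanishes if and only if $\mu$ has no atoms.*

This is [S, Theorem 1.4 and Corollary 1.5]. The exception at $t=1$ is not stated there, but it is necessary (§4.2).

### Previous work

Granville and Wigman [GW] introduced $M$ and bounded its variance. Wigman and Yesha [WY] evaluated its moments and proved a central limit theorem for growing $R$, under further assumptions on the coefficients and on the angular distribution of $\mathcal E$.

Sartori [S] derived Theorem 1 from the de-randomisation of Bourgain [B] and Buckley–Wigman [BW]. That proof has four stages:

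1. Cut the circle into arcs, and approximate $f$ locally using one frequency per arc.
2. Prove a multivariate central limit theorem for the arc sums by classifying additive relations.
3. Construct a measure-preserving coupling with a Gaussian field.
4. Remove the discretisation by a second coupling, and pass to the mass using the Borell–TIS inequality.

For Theorem 2, [S] also uses the ergodic theorem of Wiener and Fomin–Grenander–Maruyama, Bessel function estimates, and a separate uniform integrability lemma. The later accounts of de-randomisation that I know [I, S2, S3] rest on the same approximation by arcs. Bourgain [B, §5] also sketches a variant using Taylor jets.

### What is new

The contribution is the proof, which needs none of the four stages and no ergodic theorem. The new step is Lemma 4. It bounds $|\mathbb EM^k-\mathbb EX^k|$ explicitly in terms of the single count $S_{2k}$, without evaluating either moment and without classifying additive relations. The bound does not involve $R$, so we also obtain the following extension.

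**Theorem 3.** *Theorem 1 remains true when $R$ varies along the sequence, provided $1\le R\le N^{o(1)}$.*

Several ingredients are borrowed. Comparing the characters $e(\xi\cdot x)$ with independent variables through their moments is Bourgain's idea [B]. The method of moments was applied to $M$ in [WY]. Computing a sum of squared moments with an independent copy is a standard device, familiar from spherical designs. The trace formula for Gaussian quadratic forms is classical [GS], and the case $k=2$ of (6) below is Wiener's lemma.

We quote two textbook facts about probability measures $\nu_n$ on $\mathbb R$ (see [D, §§3.2–3.3]).

* **(F1)** If the $k$-th moment of $\nu_n$ tends to $m_k$ for every $k\ge1$, and $|m_k|\le C^kk!$, then $\nu_n$ converges weakly to the unique law with moments $m_k$.
* **(F2)** If $\nu_n\to\nu$ weakly and the characteristic function of $\nu$ tends to $0$ at infinity, then $\nu$ has no atoms. Hence the distribution functions converge uniformly.

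## 2. Proof of Theorem 1

### Step 1. One quadratic form

Let $V=\{z\in\mathbb C^{\mathcal E}:z_{-\xi}=\overline{z_\xi}\}$. With the inner product of $\mathbb C^{\mathcal E}$, this is a real Euclidean space of dimension $N$. Consider two random vectors in $V$:

* $U=(e(\xi\cdot x))_{\xi\in\mathcal E}$, with $x$ uniform in $\mathbb T^2$.
* $Z$, a standard Gaussian vector of $V$. Equivalently, taking one $\xi$ from each pair $\pm\xi$, the $Z_\xi$ are independent standard complex Gaussians.

Let $h(v)=\frac1\pi\int_{|y|\le1}e(v\cdot y)\,dy$. This function is real, even and continuous, satisfies $|h|\le h(0)=1$, and tends to $0$ at infinity. For $z\in V$ put $F_z(y)=\sum_\xi a_\xi z_\xi\, e(\xi\cdot y/\sqrt E)$, which is real, and
$$Q(z)=\frac1{\pi R^2}\int_{|y|\le R}F_z(y)^2\,dy=\sum_{\xi,\eta}H_{\xi\eta}\,\overline{z_\xi}\,z_\eta,\qquad H_{\xi\eta}=\overline{a_\xi}\,a_\eta\, h\Big(\frac{R(\xi-\eta)}{\sqrt E}\Big).$$
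We have $F_U(y)=f(x+y/\sqrt E)$, while $F_Z$ is a centred Gaussian field with the covariance of $F_{\mu_f}$. So we may write
$$M=Q(U),\qquad X=Q(Z).$$

### Step 2. Comparing moments

**Lemma 4.** *For every $f$, every $R>0$ and every $k\ge1$,*
$$\big|\mathbb EM^k-\mathbb EX^k\big|\le\max_\xi|a_\xi|^{2k}\,\Big(S_{2k}-2c_kN^k+c_k\,N(N+2)\cdots(N+2k-2)\Big).$$

*Proof.* For $\boldsymbol\xi=(\xi_1,\dots,\xi_{2k})\in\mathcal E^{2k}$ let
$$T(\boldsymbol\xi)=\mathbb E\,U_{\xi_1}\cdots U_{\xi_{2k}},\qquad G(\boldsymbol\xi)=\mathbb E\,Z_{\xi_1}\cdots Z_{\xi_{2k}}.$$
Since $\overline{z_\xi}=z_{-\xi}$, we have $Q(z)^k=\sum_{\boldsymbol\xi}q(\boldsymbol\xi)\,z_{\xi_1}\cdots z_{\xi_{2k}}$, where each $q(\boldsymbol\xi)$ is a product of $k$ entries of $H$. Thus $|q|\le\max|a_\xi|^{2k}$, and it suffices to bound $\sum_{\boldsymbol\xi}|T-G|$.

We have $T=1$ if $\xi_1+\dots+\xi_{2k}=0$, and $T=0$ otherwise. A standard complex Gaussian $\zeta$ satisfies $\mathbb E\,\zeta^l\overline\zeta{}^{\,m}=l!\,\mathbf 1_{l=m}$. So $G$ is an integer, and it vanishes unless every $\xi$ occurs in $\boldsymbol\xi$ as often as $-\xi$. In particular $TG=G$. The absolute value of an integer is at most its square, so
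$$\sum|T-G|\le\sum(T-G)^2=S_{2k}-2\sum G+\sum G^2 .$$

For fixed $v\in V$, the sum $\sum_\xi v_\xi Z_\xi$ is a centred real Gaussian of variance $|v|^2$, so its $2k$-th moment is $c_k|v|^{2k}$. Take first $v=(1,\dots,1)$, and then $v=Z'$, an independent copy of $Z$. This gives
$$\sum G=\mathbb E\Big(\sum_\xi Z_\xi\Big)^{2k}=c_kN^k,\qquad \sum G^2=\mathbb E\Big(\sum_\xi Z'_\xi Z_\xi\Big)^{2k}=c_k\,\mathbb E|Z'|^{2k}.$$
Finally, $|Z'|^2$ is chi-square with $N$ degrees of freedom, so $\mathbb E|Z'|^{2k}=N(N+2)\cdots(N+2k-2)$. ∎

Under (A1), the bracket in Lemma 4 is $O_k(N^{k-\delta_k}+N^{k-1})$. With (A2) we get, for each $k$ and uniformly in $R$,
$$\big|\mathbb EM^k-\mathbb EX^k\big|\le N^{-\min(\delta_k,1)+o(1)}\longrightarrow0. \tag{1}$$

### Step 3. The law of $X$

The matrix $H$ is Hermitian. It preserves $V$, because $H_{-\xi,-\eta}=\overline{H_{\xi\eta}}$. So $V$ has an orthonormal basis of eigenvectors of $H$, which is also a basis of $\mathbb C^{\mathcal E}$. The eigenvalues $\lambda_j$ are nonnegative since $Q\ge0$. Expanding $Z$ in this basis gives
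$$X=\sum_j\lambda_jg_j^2,\qquad \sum_j\lambda_j^k=\operatorname{tr}H^k=\tau_k(\mu_f,R),$$
where, with $\theta_{k+1}=\theta_1$,
$$\tau_k(\mu,R)=\int\prod_{i=1}^kh\big(R(\theta_i-\theta_{i+1})\big)\,d\mu(\theta_1)\cdots d\mu(\theta_k). \tag{2}$$
In particular $\sum_j\lambda_j=1$. Writing $\tau_k=\tau_k(\mu_f,R)$, we obtain
$$0\le\mathbb EX^k\le\mathbb Eg^{2k}\le2^kk!\qquad\text{(by convexity)}, \tag{3}$$
$$\big|\mathbb Ee^{isX}\big|=\prod_j(1+4s^2\lambda_j^2)^{-1/4}\le(1+4s^2\tau_2)^{-1/4}\qquad(s\in\mathbb R), \tag{4}$$
$$\mathbb Ee^{sX}=\prod_j(1-2s\lambda_j)^{-1/2}=\exp\Big(s+\sum_{k\ge2}\frac{(2s)^k}{2k}\,\tau_k\Big)\qquad(|s|<\tfrac12). \tag{5}$$
Comparing coefficients in (5) shows that $\mathbb EX^k=P_k(\tau_2,\dots,\tau_k)$, for a polynomial $P_k$ depending only on $k$.

### Step 4. Conclusion

It suffices to show that every subsequence has a further subsequence along which the theorem holds. By compactness we may therefore assume that $\mu_f\to\mu$ weakly.

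The integrand in (2) is continuous, so $\tau_k(\mu_f,R)\to\tau_k(\mu,R)$. Hence
$$\mathbb EX^k\longrightarrow m_k(R):=P_k\big(\tau_2(\mu,R),\dots,\tau_k(\mu,R)\big).$$
By (1), also $\mathbb EM^k\to m_k(R)$. By (3) and (F1), $M$ and $X$ converge in distribution to the same law $L_R$, whose moments are $m_k(R)$.

We have $\tau_2(\mu,R)>0$, since its integrand $h(R(\theta_1-\theta_2))^2$ is continuous, nonnegative and equal to $1$ on the diagonal. Passing to the limit in (4) shows that the characteristic function of $L_R$ tends to $0$ at infinity. By (F2), the distribution functions of $M$ and $X$ both converge uniformly to that of $L_R$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

By Step 4, the two inner limits exist. They equal $L_R((-\infty,t])$ and $m_2(R)-1$, so they depend on the sequence only through $\mu$.

As $R\to\infty$, the integrand in (2) tends pointwise to the indicator of $\{\theta_1=\dots=\theta_k\}$. By dominated convergence,
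$$\tau_k(\mu,R)\longrightarrow\sum_\theta p_\theta^k\qquad(k\ge2). \tag{6}$$
On the other hand, for $|s|<\frac12$,
$$\mathbb Ee^{sY}=e^{\beta s}\prod_\theta(1-2sp_\theta)^{-1/2}=\exp\Big(s+\sum_{k\ge2}\frac{(2s)^k}{2k}\sum_\theta p_\theta^k\Big).$$
This is (5) with $\sum_\theta p_\theta^k$ in place of $\tau_k$. Hence $m_k(R)\to\mathbb EY^k$ for every $k$. The case $k=2$ is the statement about the variance.

By (3) and (F1), $L_R$ converges weakly to the law of $Y$. So $L_R((-\infty,t])\to\mathbb P(Y\le t)$ whenever $\mathbb P(Y=t)=0$. If $\mu$ has an atom, then $Y$ has an independent summand with a density, and this covers every $t$. Otherwise $Y=1$, and it covers every $t\ne1$. ∎

## 4. Complements

The proofs above do not depend on this section.

### 4.1. Proof of Theorem 3

Split the circle into $O(R)$ arcs such that $h(R(\theta-\theta'))\ge\frac12$ whenever $\theta,\theta'$ lie in the same arc. Cauchy–Schwarz, applied to the masses of these arcs, gives $\tau_2(\mu_f,R)\ge c/R$ with $c>0$ absolute. So $\sigma^2:=2\tau_2(\mu_f,R)\ge N^{-o(1)}$. Put
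$$\widetilde M=\frac{M-1}\sigma,\qquad\widetilde X=\frac{X-1}\sigma=\sum_jb_j(g_j^2-1),$$
where $b_j=\lambda_j/\sigma$ and $\sum_jb_j^2=\frac12$. The power saving in (1) and the binomial theorem give $\mathbb E\widetilde M^k-\mathbb E\widetilde X^k\to0$ for every $k$.

As in (4) and (5),
$$\big|\mathbb Ee^{is\widetilde X}\big|\le(1+2s^2)^{-1/4},\qquad\log\mathbb Ee^{\pm\widetilde X/4}=\sum_{k\ge2}\frac{(\pm1/2)^k}{2k}\sum_jb_j^k\le1 .$$
The second bound gives $\mathbb E|\widetilde X|^k\le6\cdot4^kk!$. So every subsequence has a further subsequence along which all moments of $\widetilde X$ converge. Along it, $\widetilde M$ and $\widetilde X$ have the same limit law by (F1). By the first bound and (F2), their distribution functions converge uniformly to the same function. The supremum in Theorem 1 is unchanged on replacing $M,X$ by $\widetilde M,\widetilde X$. ∎

### 4.2. Comparison with the statements in [S]

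**The correlation hypothesis.** Assumption A1 of [S] reads $S_{2k}=c_kN^k+O(N^{\gamma k})$ for $2k\le B(E)$, where $\gamma<\frac12$ and $B(E)\to\infty$. It implies our (A1). So does the variant with error $O(N^{2\gamma k})$, which appears for $k=3$ in [S, Lemma 2.9].

Some weakening is in fact needed. A chord of a circle that is not a diameter is determined by its midpoint, so $S_4=3N^2-3N$. The literal assumption therefore fails at $k=2$ for large $N$. Our (A1) is the diagonal domination condition of [WY, §2.2], which holds for generic energies.

**The limit law.** In [S] the limit is written $\alpha W+\beta$, where $\alpha=1-\beta$ and $W=\sum_\theta|X_\theta|^2$. The $X_\theta$ are complex Gaussians of variance $p_\theta/\alpha$, independent apart from the relation $X_{-\theta}=\overline{X_\theta}$. A pair $\pm\theta$ contributes $2\alpha|X_\theta|^2$, which has the law of $p_\theta(g_\theta^2+g_{-\theta}^2)$. So $\alpha W+\beta$ has the law of $Y$.

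**The exception at $t=1$.** Let $\Delta=X-1$, which has mean zero. By (5), $\mathbb E\Delta^2=2\tau_2>0$ and
$$\mathbb E\Delta^4=12\tau_2^2+48\tau_4\le15(\mathbb E\Delta^2)^2 .$$
Hölder's inequality, the identity $\mathbb E|\Delta|=2\,\mathbb E\Delta_+$ and Cauchy–Schwarz give
$$(\mathbb E\Delta^2)^3\le(\mathbb E|\Delta|)^2\,\mathbb E\Delta^4\le4\,\mathbb P(\Delta>0)\,\mathbb E\Delta^2\,\mathbb E\Delta^4 .$$
Hence $\mathbb P(X>1)\ge\frac1{60}$. By Theorem 1, $\lim_n\mathbb P(M\le1)\le\frac{59}{60}$ for every $R$. But $\mathbb P(Y\le1)=1$ when $\mu$ has no atoms, so this case must be excluded from Theorem 2.
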